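# Sharp stability in Alexandrov's theorem with bubbling, for capillary and closed hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Sigma^n$ be an embedded capillary hypersurface in a half-space, with bounded area and with mean curvature $\varepsilon$-close to $n$ in $L^n$. Jia and Zhang proved that $\Sigma$ is within Hausdorff distance $C\varepsilon^{1/(n+2)^2}$ of a union of caps and spheres. We determine the optimal rate. It is $\varepsilon$ for $n=1$, $\varepsilon\log(1/\varepsilon)$ for $n=2$, and $\varepsilon^{1/(n-1)}$ for $n\ge3$. The symmetric difference and the energy are controlled linearly. The results hold for every contact angle and any number of bubbles, and for $n\ge2$ they are also new for closed hypersurfaces.

## 1. Introduction

Let $\mathbb H=\{x\in\mathbb R^{n+1}:x_{n+1}\ge0\}$, $\Pi=\partial\mathbb H$ and $E=(0,\dots,0,1)$. Fix $\theta\in(0,\pi)$ and put
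$$a=\cos\theta,\qquad F(v)=|v|-a\,v\cdot E,\qquad W=B_1(-aE).$$

A *capillary domain* is a nonempty, bounded, relatively open set $\Omega\subset\mathbb H$ with the following properties. Its relative boundary $\Sigma$ is a compact embedded $C^2$ hypersurface with $\Omega$ on one side. The boundary of $\Sigma$ is $\Gamma=\Sigma\cap\Pi$, and the outer normal satisfies $\nu\cdot E=a$ on $\Gamma$. We allow $\Omega$ to be disconnected. We also allow $\Gamma=\emptyset$, so closed hypersurfaces are included.

We write $H$ for the sum of the principal curvatures, $T=\Omega\cap\Pi$, and $|\cdot|$ for volume or area. The capillary energy is
$$P_\theta(\Omega)=|\Sigma|-a|T|=\int_\Sigma F(\nu).$$

The *bubble* $K_s(o)$ of radius $s$ and its surface $S_s(o)$ are defined as follows.

- If $o\in\Pi$, then $K_s(o)=(o+sW)\cap\mathbb H$, and $S_s(o)=(o+s\partial W)\cap\mathbb H$ is a cap with contact angle $\theta$.
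- If $o\in\mathbb H\setminus\Pi$, then $K_s(o)=o+sW$, and $S_s(o)=o+s\partial W$ is a whole sphere.

A family of bubbles is *admissible* if its members are pairwise disjoint and contained in $\mathbb H$. A unit bubble has energy $(n+1)|K_1(o)|$.

### Previous results

By the theorems of Alexandrov [A] and Wente [W], a capillary domain with constant $H$ is a union of equal bubbles. If $H$ is only almost constant, several bubbles may be joined by small necks. The known quantitative results that allow this are the following.

- Ciraolo and Maggi [CM] treated closed mean convex hypersurfaces with a $C^0$ deficit.
- Julin and Niinikoski [JN] treated closed hypersurfaces with the deficit $\|H-\lambda\|_{L^n}$, with a non-optimal exponent $q(n)$.
- Jia and Zhang [JZ, Theorem 1.1] treated capillary hypersurfaces, with the Hausdorff bound $C\|H-\lambda\|_{L^n}^{1/(n+2)^2}$.
- Poggesi [P] treated closed hypersurfaces with a one-sided $L^1$ deficit, assuming a diameter bound and a lower bound on $H$. His exponents are $1/(2n+9)$ for a one-sided Hausdorff distance, and $2/((2n+9)\max\{4,n+1\})$ for volume and perimeter.

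Sharp rates are known for closed plane curves [JMPS], and under hypotheses that exclude bubbling; see for instance [CV, KM, JMOS, FZ, GP]. The optimal exponent with bubbling is posed as an open question in [P], and [GP] (October 2026) records that sharp rates are not available in that setting.

### New results

Set
$$\omega=\omega(\varepsilon)=\begin{cases}\varepsilon,&n=1,\\ \varepsilon\log(1/\varepsilon),&n=2,\\ \varepsilon^{1/(n-1)},&n\ge3.\end{cases}$$

**Theorem 1.** *Given $n\ge1$, $\theta\in(0,\pi)$ and $A>0$, there are $\delta,C>0$ with the following property. Let $\Omega$ be a capillary domain with $|\Sigma|\le A$ and*
$$\int_\Sigma\big(|H-n|+|H-n|^n\big)\le\varepsilon,\qquad 0<\varepsilon\le\delta .$$
*Then there are $o_1,\dots,o_N\in\Omega$, with $N\le C$, such that:*

**(a)** $\operatorname{dist}_{\mathcal H}\big(\Sigma,\bigcup_iS_1(o_i)\big)\le C\omega$, *where $\operatorname{dist}_{\mathcal H}$ is the two-sided Hausdorff distance;*

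**(b)** *the family $K_{1-C\omega}(o_i)$ is admissible, and* $\bigcup_iK_{1-C\omega}(o_i)\subset\Omega\subset\bigcup_iK_{1+C\omega}(o_i)$;

**(c)** $\big|\Omega\,\triangle\bigcup_iK_1(o_i)\big|+\big|P_\theta(\Omega)-(n+1)\sum_i|K_1(o_i)|\big|\le C\varepsilon$.

*The unit bubbles in* (c) *need not be exactly admissible. Moving the centres by at most $C\omega$ makes them admissible and preserves* (a) *and* (b).

Under the hypotheses of [JZ, Theorem 1.1] this gives the following.

**Corollary 2.** *Given $n,\theta,C_0$, there are $\delta,C>0$ with the following property. Suppose $|\Sigma|+|T|\le C_0$, $|\Omega|\ge1/C_0$, $\lambda>0$, and $\|H-\lambda\|_{L^n(\Sigma)}\le\varepsilon$ with $0<\varepsilon\le\delta$. Let $R=n/\lambda$. Then there is an admissible family $K_R(o_1),\dots,K_R(o_N)$, with $o_i\in\Omega$ and $N\le C$, such that*
$$\operatorname{dist}_{\mathcal H}\Big(\Sigma,\bigcup_iS_R(o_i)\Big)\le C\omega(\varepsilon).$$

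Since the family is admissible, the height and separation inequalities for the centres in [JZ, Theorem 1.1] hold here with no error term. For surfaces in $\mathbb R^3$, the rate $\varepsilon^{1/16}$ becomes $\varepsilon\log(1/\varepsilon)$.

Part of Theorem 1 needs only a one-sided deficit.

**Theorem 3.** *Let $n\ge2$. Let $\Omega$ be a capillary domain, scaled so that $P_\theta(\Omega)=(n+1)|\Omega|$, with $\operatorname{diam}\Omega\le A$ and*
$$\int_\Sigma\big((n-H)_++(n-H)_+^n\big)\le\varepsilon,\qquad0<\varepsilon\le\delta(n,\theta,A).$$
*Then there are $o_1,\dots,o_N\in\Omega$, with $N\le C=C(n,\theta,A)$, such that* (c) *holds, the $K_{1-C\omega}(o_i)$ are disjoint subsets of $\Omega$, and every point of $\bigcup_iS_1(o_i)$ is within $C\omega$ of $\Sigma$.*

When $H$ is bounded below, this deficit is comparable to $\int(n-H)_+$. So Theorem 3 applies in the setting of [P] and improves the exponents there.

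**Theorem 4 (sharpness).** *Let $n\ge2$ and $\theta\in(0,\pi)$. For small $\varepsilon>0$ there is a capillary domain with $\Sigma$ connected, $\Gamma\neq\emptyset$, $|\Sigma|\le C$, $|\Omega|\ge c$ and $\|H-n\|_{L^\infty}\le C\varepsilon$, such that every $S_1(o)$ contains a point at distance at least $c\,\omega(\varepsilon)$ from $\Sigma$. Here $c,C>0$ depend only on $n,\theta$. There are also closed examples.*

Thus $\omega$ is optimal for the $L^p$ deficit for every $p\in[n,\infty]$. The linear rates, for $n=1$ and in (c), are optimal because of a single bubble of radius $1+\varepsilon$.

### Method

We start from the Montiel–Ros argument [MR], in the quantitative form of [JN] and the capillary form of [JWXZ, JZ]. The use of $F$ goes back to [DM]. There are three new steps.

1. On a star-shaped inner parallel set, the deviation of the mean curvature from its model value is a measure of mass $O(\varepsilon)$, uniformly in the depth (§3).
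2. By a continuation argument, the main inner parallel sets stay star-shaped down to depth $\varepsilon^{1/(n-1)}$ (§5).
3. Subtracting the first variation of these sets from that of $\Sigma$ shows that $\Sigma$ has no further pieces (§6).

In §4 we use the truncation and duality methods for equations with measure data [S, BG]. In §6 we use reflected monotonicity vector fields, as in [GJ].

Throughout, $c,C>0$ depend only on $n,\theta,A$, and $\varepsilon$ is small.

## 2. Normal rays

Let $\gamma(y)=\inf\{s>0:y\in sW\}$. This function is convex, positively homogeneous and smooth away from $0$, and $|y|/2\le\gamma(y)\le C|y|$. For $z\in\partial W$ let $\hat z=z+aE$ be the outer unit normal. Then
$$z\cdot\hat z=F(\hat z),\qquad\nabla F(\hat z)=z,\qquad\nabla\gamma(z)=\hat z/F(\hat z).$$
Since $W$ is a round ball,
$$\gamma(sz+tz')\le s+t-c\,\frac{st}{s+t}\,|z-z'|^2\qquad(z,z'\in\partial W,\ s,t>0).\tag{2.1}$$

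For $y\in\mathbb H$ define $d(y)=\min_{x\in\mathbb H\setminus\Omega}\gamma(x-y)$. Then
$$d(y')\ge d(y)-\gamma(y'-y).\tag{2.2}$$
For $y\in\Omega$, a minimizer lies on $\Sigma$ and is called a *foot* of $y$. For $x\in\Sigma$ put
$$\xi(x)=\nu(x)-aE\in\partial W,\qquad x_t=x-t\xi(x).$$
On $\Gamma$, let $\bar\nu$ be the outer normal of $T$ in $\Pi$. There $\nu=\sin\theta\,\bar\nu+aE$, and the outer conormal of $\Sigma$ is $\mu=a\bar\nu-\sin\theta\,E$.

**Lemma 2.1.** *If $x$ is a foot of $y\in\Omega$, then $y=x_{d(y)}$.*

*Proof.* Write $x-y=d(y)z$ with $z\in\partial W$. We must show $\hat z=\nu(x)$. For $x\notin\Gamma$ this is the first-order condition for a minimum.

For $x\in\Gamma$, the first-order conditions are $\hat z\perp T_x\Gamma$, $\hat z\cdot\bar\nu\ge0$ and $\hat z\cdot\mu\le0$. Hence $\hat z=\sin\phi\,\bar\nu+\cos\phi\,E$ with $\phi\in[0,\pi]$ and $\sin(\phi-\theta)\le0$. Since $y\in\mathbb H$, we have $z\cdot E\le0$, that is, $\phi\ge\theta$. So $\phi=\theta$. ∎

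If $x$ is a foot of $y$, then $d\le\gamma(x-\cdot)$ with equality at $y$. So wherever $d$ is differentiable,
$$\nabla d(y)=-\nabla\gamma(\xi(x))=-\nu(x)/F(\nu(x)).\tag{2.3}$$

Let $\tau(x)$ be the largest $t\ge0$ with $x_t\in\mathbb H$ and $d(x_t)=t$. It is upper semicontinuous. We call $\{x_t:0<t\le\tau(x)\}$ the *ray* from $x$. For $0<t<\tau(x)$, (2.1) and (2.2) show that $d(x_t)=t$ and that $x$ is the only foot of $x_t$. For $x\notin\Gamma$, a Euclidean ball of radius $\tau(x)$ touches $\Sigma$ from inside at $x$, so the principal curvatures satisfy $\tau\kappa_i\le1$. Define
$$J_t(x)=\mathbf 1_{\{t<\tau(x)\}}\prod_{i=1}^n(1-t\kappa_i(x)),\qquad d\sigma=F(\nu)\,d\mathcal H^n.$$
The function $J_t$ is bounded and right-continuous in $t$. The area formula and the AM–GM inequality give
$$\int_\Omega\varphi=\int_\Sigma\int_0^\infty\varphi(x_t)J_t\,dt\,d\sigma,\qquad 0\le J_t\le(1-tH/n)_+^n.\tag{2.4}$$
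Surface integrals with no measure indicated are taken with respect to $\mathcal H^n$.

Put $h=H-n$ and $g=h_-+h_-^n$, where $h_-=(n-H)_+$. **From here to the end of §6 we assume $n\ge2$ and**
$$\Omega\subset B_C(0),\qquad c\le P_\theta(\Omega)\le C,\qquad\big|P_\theta(\Omega)-(n+1)|\Omega|\big|\le C\varepsilon,\qquad\int_\Sigma g\le\varepsilon.\tag{S}$$
Then $\tau\le C$, and (2.4) gives
$$J_t\le(1-t)_+^n+Ctg.\tag{2.5}$$
In particular, the rays from a Borel set $Y\subset\Sigma$ fill a volume at most $C(|Y|+\varepsilon)$.

**Lemma 2.2.** *Let $j_t=J_t/(1-t)^n$. For $x\notin\Gamma$, the function $t\mapsto j_t-Ctg$ is nonincreasing on $[0,\frac34]$. Moreover,*
$$\int_\Sigma\int_0^\infty\big|J_t-(1-t)_+^n\big|\,dt\,d\sigma\le C\varepsilon,\tag{2.6}$$
$$|\{\tau\le b\}|\le\frac{C\varepsilon}{(1-b)^{n+1}}\quad(0<b<1),\qquad\int_\Sigma|1-j_t|\le C\varepsilon\quad(0\le t\le\tfrac12).\tag{2.7}$$

*Proof.* On $[0,\tau)$ the function $k=J_t^{1/n}$ is concave, being a geometric mean of positive affine functions. So $(1-t)k'+k$ is nonincreasing, and it equals $-h/n$ at $t=0$. Therefore
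$$\Big(\frac{k}{1-t}\Big)'\le\frac{h_-}{n(1-t)^2}.$$
This gives $\partial_tj_t\le Ch_-(1+h_-)^{n-1}\le Cg$ for $t<\min\{\tau,\frac34\}$. At $t=\tau$ the function $j_t$ can only jump down.

Without the absolute value, the integral in (2.6) equals $|\Omega|-P_\theta(\Omega)/(n+1)=O(\varepsilon)$. The positive part of the integrand has integral $O(\varepsilon)$ by (2.5) and $\tau\le C$. This proves (2.6), and the first part of (2.7) follows.

Finally, let $t\le\frac12$. Then $j_t-1\le Cg$, and $1-j_t\le1-j_s+Cg$ for $s\in[\frac12,\frac34]$. Average over $s$ and use (2.6). ∎

We also need a qualitative description of $d$.

**Lemma 2.3.** *For each $\eta>0$, if $\varepsilon$ is small enough, there is an admissible family $K_1(p_1),\dots,K_1(p_N)$ with $1\le N\le C$ and*
$$\Big|d(y)-\max_i\big(1-\gamma(y-p_i)\big)_+\Big|\le\eta\qquad(y\in\mathbb H).$$

*Proof.* Take any sequence $\Omega_k$ satisfying (S) with $\varepsilon_k\to0$. Along a subsequence, $d_k\to d_\infty$ uniformly and $P_\theta(\Omega_k)/(n+1)\to V\in[c,C]$. It suffices to show that $d_\infty$ has the stated form.

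By (2.6), $|\{d_\infty>t\}|=V(1-t)_+^{n+1}$ for $t\ge0$. Hence $\max d_\infty=1$. Let $\mathcal P=\{d_\infty=1\}$.

Suppose $d_\infty(y)>0$ and $b<1$. By (2.7), the rays with $\tau\le b$ fill a volume tending to zero. So there are points $y_k\to y$ on rays with $\tau>b$. The endpoints $q_k$ of these rays satisfy $d_k(q_k)>b$ and $d_k(y_k)=d_k(q_k)-\gamma(y_k-q_k)$. Letting $k\to\infty$ and then $b\to1$, we find $p\in\mathcal P$ with $d_\infty(y)=1-\gamma(y-p)$. Together with (2.2), this gives
$$d_\infty=\max_{p\in\mathcal P}(1-\gamma(\cdot-p))_+,\qquad|(\mathcal P+sW)\cap\mathbb H|=Vs^{n+1}\quad(0<s\le1).$$

The function $v_p(s)=s^{-n-1}|(p+sW)\cap\mathbb H|$ is nonincreasing and at least $|W\cap\mathbb H|$. Letting $s\to0$ shows $\#\mathcal P\le C$ and $V=\sum_pv_p(0+)$. At $s=1$ we get
$$V=|(\mathcal P+W)\cap\mathbb H|\le\sum_pv_p(1)\le\sum_pv_p(0+)=V.$$
So the sets $(p+W)\cap\mathbb H$ are disjoint, and $v_p(1)=v_p(0+)$ for every $p$. The latter means that $p\in\Pi$ or $p+W\subset\mathbb H$. ∎

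## 3. The curvature of a star-shaped level set

**Lemma 3.1.** *Let $0<t\le\frac12$, let $U$ be a connected component of $\{d>t\}$, and let $G\subset\Sigma$ be the set of points whose ray meets $U$. Let $p\in\Omega$, and assume that $p\in\Pi$ or $\overline U\cap\Pi=\emptyset$. Suppose that*
$$(x_t-p)\cdot\nu(x)\ge c\qquad\text{for all }x\in G.$$
*For a $C^1$ vector field $X$ with $X\cdot E=0$ on $\overline U\cap\Pi$, set*
$$\Lambda(X)=\int_G\Big[F(\nu)\operatorname{div}X(x_t)-\nu\cdot DX(x_t)\,\xi-\frac n{1-t}X(x_t)\cdot\nu\Big]J_t .$$
*Then $|\Lambda(X)|\le C\varepsilon\sup_{x\in G}|X(x_t)|$, with $C$ independent of $t$.*

*Proof.* If $x\in G$, then $x_s\in U$ for all $s\in(t,\tau(x)]$. Fix $s\ge t$ and integrate $\operatorname{div}X$ by parts against the Lipschitz function $\mathbf 1_U\min\{(d-s)_+/\alpha,1\}$ on $\mathbb H$. Use (2.3) and (2.4), and let $\alpha\downarrow0$. This gives
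$$\int_GX(x_s)\cdot\nu\,J_s=\int_{U\cap\{d>s\}}\operatorname{div}X=\int_G\int_s^\infty\operatorname{div}X(x_u)J_u\,du\,d\sigma.\tag{3.1}$$
On the left write $J_s=(1-s)^nj_s$, and take the right derivative of both sides at $s=t$. By dominated convergence,
$$\Lambda(X)=(1-t)^n\lim_{s\downarrow t}\int_GX(x_t)\cdot\nu\;q_s,\qquad q_s=\frac{j_t-j_s}{s-t}.\tag{3.2}$$
By Lemma 2.2, $q_s\ge-Cg$.

Now take $X(y)=y-p$. Since $\nu\cdot\xi=F(\nu)$, (3.1) gives
$$\Lambda(y-p)=n\int_GJ_t\,d\sigma-\frac{n(n+1)}{1-t}|U|.$$
By (2.7) and (2.6), each of the two terms equals $n(1-t)^n\sigma(G)+O(\varepsilon)$. So $\Lambda(y-p)=O(\varepsilon)$.

For this field, the weight $X(x_t)\cdot\nu$ in (3.2) lies between $c$ and $C$. Since $\int(q_s)_-\le C\varepsilon$, it follows that
$$\limsup_{s\downarrow t}\int_G|q_s|\le C\varepsilon .$$
Insert this into (3.2) for general $X$. ∎

## 4. Nearly spherical sets with a small curvature measure

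In this section, either $Z=\partial W$ and $\mathbb V=\mathbb R^{n+1}$, or $Z=\partial W\cap\mathbb H$ and $\mathbb V=\Pi$. For a Lipschitz function $w$ on $Z$ put
$$K[w]=\{sz:z\in Z,\ 0\le s<e^{w(z)}\},\qquad M[w]=\{e^{w(z)}z:z\in Z\}.$$

**Lemma 4.1.** *There is $\beta_0=\beta_0(n,\theta)>0$ with the following property. Suppose $\|w\|_{W^{1,\infty}}\le\beta_0$ and*
$$\Big|\int_{M[w]}F(\nu)\operatorname{div}X-\nu\cdot DX\,\nabla F(\nu)-nX\cdot\nu\Big|\le\varepsilon\sup_{M[w]}|X|\tag{4.1}$$
*for all smooth $X$, required to be tangent to $\Pi$ in the cap case. Then $K[w]=v+K[u]$, where $v\in\mathbb V$, $|v|\le C\|w\|_\infty$, $\|u\|_{W^{1,\infty}}\le1$, and*
$$\|u\|_{L^1}\le C\varepsilon,\qquad\int_{\{s<u<t\}}|\nabla u|^2\le C\varepsilon(t-s)\quad(s<t),\qquad\|u\|_\infty\le C\omega(\varepsilon).\tag{4.2}$$

*Proof.* **Centering.** Choose $v\in\mathbb V$ minimizing $|K[w]\triangle(v+K[0])|$. Comparison with $v=0$ gives $|v|\le C\|w\|_\infty$.

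Within the cone over $Z$, the set $K[w]$ is defined by $\Phi<0$, where $\Phi(y)=\log\gamma(y)-w(y/\gamma(y))$. On $\{\frac12\le\gamma\le2\}$, the function $\Phi(\cdot+v)$ is $C\beta_0$-close to $\log\gamma$ in $W^{1,\infty}$. Hence $K[w]-v=K[u]$ with $\|u\|_{W^{1,\infty}}\le C\beta_0$. Condition (4.1) holds for $u$ as well.

**The equation.** Let $f(z)=z\cdot\hat z>0$. The vector area element of $M[u]$ is $e^{nu}\big(\hat z+(z\cdot\nabla u)\hat z-f\nabla u\big)$. So
$$\mathcal E(u):=\int_{M[u]}F(\nu)-n|K[u]|=\int_Z\Big(e^{nu}L(z,\nabla u)-\frac n{n+1}e^{(n+1)u}f\Big),$$
where, for $p\in T_zZ$,
$$L(z,p)=F\big(\hat z+(z\cdot p)\hat z-fp\big)=f+\tfrac12f^2|p|^2+O(|p|^3).$$
The expansion uses $\nabla F(\hat z)=z$ and $D^2F(\hat z)=I-\hat z\otimes\hat z$.

For $X(y)=\varphi(y/\gamma(y))\,y$ near $M[u]$, the integral in (4.1) is $\mathcal E'(u)\varphi$. Therefore
$$\Big|\int_Ze^{nu}L_p(z,\nabla u)\cdot\nabla\varphi+ne^{nu}\big(L(z,\nabla u)-e^uf\big)\varphi\Big|\le C\varepsilon\|\varphi\|_\infty\tag{4.3}$$
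for smooth $\varphi$, and by approximation for Lipschitz $\varphi$. No boundary condition is imposed on $\varphi$.

**Truncation.** Taking $\varphi=\min\{(u-s)_+,t-s\}$ gives
$$\int_{\{s<u<t\}}|\nabla u|^2\le C(t-s)\big(\varepsilon+\|u\|_1+\|\nabla u\|_2^2\big).\tag{4.4}$$
Choose an interval of length $C\beta_0$ containing the range of $u$, and absorb the last term. We obtain
$$\|\nabla u\|_2^2+\|u\|_2^2\le C\beta_0(\varepsilon+\|u\|_1).\tag{4.5}$$
Let $Q(u,\varphi)=\int_Z(f^2\nabla u\cdot\nabla\varphi-nfu\varphi)$. Linearizing (4.3) and using (4.5),
$$|Q(u,\varphi)|\le C(\varepsilon+\beta_0\|u\|_1)\|\varphi\|_{C^1}.\tag{4.6}$$

**The kernel.** We claim that $\ker Q=\{v'\cdot\hat z/f:v'\in\mathbb V\}$. Since $\Delta f=n(1-f)$,
$$\operatorname{div}(f^2\nabla\varphi)+nf\varphi=f\,(\Delta+n)(f\varphi).$$
This proves the claim for the sphere.

On the cap there is also a Neumann condition for $\varphi$. Let $\phi\in[0,\theta]$ be the angle between $\hat z$ and $E$, so that $f=1-a\cos\phi$. Decompose into spherical harmonics of degree $k$ on $\mathbb S^{n-1}$.

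- For $k=0$, the regular solution is $\cos\phi/f$. Its derivative $-\sin\phi/f^2$ does not vanish at $\theta$.
- For $k=1$, the regular solution is $\sin\phi/f$. Its derivative $(\cos\phi-a)/f^2$ vanishes at $\theta$. Being positive on $(0,\theta]$, it is the ground state, so $Q\ge0$ in this sector.
- For $k\ge2$ the angular term is strictly larger, so $Q>0$.

This proves the claim.

**The $L^1$ bound.** Let $\pi$ be the $L^2$ projection onto $\ker Q$, and let $\chi=\operatorname{sgn}(u-\pi u)$. By the Fredholm alternative and the $W^{2,p}$ estimate with $p>n$, there is $\varphi$ with $Q(\cdot,\varphi)=\langle\cdot,\chi-\pi\chi\rangle_{L^2}$ and $\|\varphi\|_{C^1}\le C$. Then (4.6) gives
$$\|u-\pi u\|_1=Q(u,\varphi)\le C(\varepsilon+\beta_0\|u\|_1).$$
Write $\pi u=v'\cdot\hat z/f$, so that $|v'|\le C\|u\|_1$. We have $v'+K[0]=K[w']$ with $w'=\pi u+O(|v'|^2)$. By the choice of $v$,
$$c\|u\|_1\le|K[u]\triangle K[0]|\le|K[u]\triangle K[w']|\le C\|u-\pi u\|_1+C|v'|^2\le C(\varepsilon+\beta_0\|u\|_1).$$
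For small $\beta_0$ this yields $\|u\|_1\le C\varepsilon$. The second bound in (4.2) now follows from (4.4) and (4.5).

**The uniform bound.** Let $\ell=\|u\|_\infty$ and $\tilde u=(|u|-\ell/2)_+$. We may assume that $\ell/\varepsilon$ is large. Then $\tilde u$ vanishes on half of $Z$, by the $L^1$ bound. Also $\int|\nabla\tilde u|^2\le C\varepsilon\ell$. By the Lipschitz bound, $\tilde u\ge\ell/4$ on a set of area at least $c\ell^n$.

If $n\ge3$, Sobolev's inequality gives $\ell^2\ell^{n-2}\le C\varepsilon\ell$, so $\ell\le C\varepsilon^{1/(n-1)}$.

If $n=2$, Trudinger's inequality $\int_Z\exp(c\tilde u^2/\|\nabla\tilde u\|_2^2)\le C$ gives $\ell^2e^{c\ell/\varepsilon}\le C$. Since $\ell\ge\varepsilon$, we get $\ell\le C\varepsilon\log(1/\varepsilon)$. ∎

## 5. Continuation to the scale of the necks

We choose $\beta>0$ small, then $\eta>0$ small depending on $\beta$, and then $\varepsilon$ so small that Lemma 2.3 applies. Until $\beta$ is fixed at the end of Step 3, constants do not depend on $\beta$ or $\eta$.

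Let $Z_i=\partial W\cap\mathbb H$ if $p_i\in\Pi$, and $Z_i=\partial W$ otherwise. By admissibility,
$$|d(p_i+sz)-(1-s)|\le\eta\qquad(z\in Z_i,\ 0\le s\le1).\tag{5.1}$$

**Step 1: good points.** Call $(s,z)\in[\frac14,\infty)\times Z_i$ *good* if $y=p_i+sz\in\Omega$ and $|\xi(x)-z|<\beta$ for every foot $x$ of $y$.

If $p_i\notin\Pi$, a good pair has $y\notin\Pi$. Indeed, $y\in\Pi$ would give $\xi(x)\cdot E\ge0$ and $z\cdot E\le-(1+a)/s\le-c$. Since feet depend upper semicontinuously on $y$, the set of good pairs is relatively open for every $i$.

All pairs with $s\in[\frac14,\frac34]$ are good, because (2.1) and (5.1) give
$$1-\eta\le d(p_i)\le\gamma\big(sz+d(y)\xi(x)\big)\le1+\eta-c|z-\xi(x)|^2.$$

Let $s_i(z)>\frac34$ be the first $s\ge\frac14$ for which $(s,z)$ is not good. The region $\{\frac14\le s<s_i(z)\}$ is relatively open. We have $\nabla\gamma(z)\cdot z=1$ and $\nabla\gamma(z)\perp T_zZ_i$. So (2.3) gives, almost everywhere in this region,
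$$\partial_s\,d(p_i+sz)\le-\tfrac12,\qquad|\nabla_z\,d(p_i+sz)|\le C\beta.\tag{5.2}$$
By continuity, the first inequality holds in integrated form for every $z$. Define
$$r_*=\sup_{i,\ z\in Z_i}d\big(p_i+s_i(z)z\big)\le\tfrac14+\eta .$$

**Step 2: the levels above $r_*$.** Let $r_*<t\le\frac12$. By (5.1) and (5.2), there is a unique $\rho_i(z)\in(\frac14,s_i(z))$ with $d(p_i+\rho_i(z)z)=t$. The function $\rho_i$ is Lipschitz, and
$$|\rho_i-(1-t)|\le2\eta,\qquad|\nabla\rho_i|\le C\beta.$$
Put
$$U_i=\{p_i+sz:z\in Z_i,\ 0\le s<\rho_i(z)\},\qquad M_i=\{p_i+\rho_i(z)z:z\in Z_i\}.$$
Then $U_i$ is a component of $\{d>t\}$, and it coincides with $\{d>t\}$ near $M_i$. If $p_i\notin\Pi$, then $\overline{U_i}\cap\Pi=\emptyset$. The components $U_i$ are distinct, since admissibility gives $\gamma(p_j-p_i)\ge1+c$ for $j\ne i$. By Lemma 2.3, a point with $d>\frac12$ has the form $p_i+sz$ with $s<\frac34$. Hence
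$$\{d>\tfrac12\}\subset\bigcup_iU_i.\tag{5.3}$$

Call $t$ *regular* if $|\{\tau=t\}|=0$. This excludes only countably many values. Let $G_i$ be the set of points whose ray meets $U_i$; equivalently, $\tau(x)>t$ and $x_t\in M_i$.

For regular $t$, the map $x\mapsto x_t$ sends $G_i$ injectively onto almost all of $M_i$, with Jacobian $J_t$. The outer normal of $M_i$ at $x_t$, where it exists, is $\nu(x)$, because $\gamma(x-\cdot)>t$ on $U_i$ and $\gamma(x-x_t)=t$. Moreover, if $x_t=p_i+\rho_i(z)z$, then
$$(x_t-p_i)\cdot\nu=\rho_i(z)\,z\cdot\nu\ge\tfrac14(F(\nu)-\beta)\ge c.$$
Thus Lemma 3.1 applies to $U_i$. It says that $(U_i-p_i)/(1-t)$ satisfies (4.1) with $C\varepsilon$ in place of $\varepsilon$. Lemma 4.1 now gives, for every regular $t\in(r_*,\frac12]$,
$$U_i=o_i+(1-t)K[u_i],\qquad|o_i-p_i|\le C\eta,\qquad u_i\text{ satisfies (4.2)}.\tag{5.4}$$
Here $o_i\in\Pi$ if and only if $p_i\in\Pi$.

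**Step 3: $r_*\le C\varepsilon^{1/(n-1)}$.** Suppose $r_*>0$. Choose $y=p_i+s_i(z)z$ with $d(y)>(1-\beta^3)r_*$. Then $y\in\Omega$ and the pair is not good. So $y$ has a foot $x=y+d(y)\xi$ with $|\xi-z|\ge\beta$.

Choose a regular $t\in(r_*,(1+\beta^3)r_*)$, and let $y'=p_i+\rho_i(z)z$. By (5.2), $|y-y'|\le C\beta^3r_*$. With $\tilde\rho=(1-t)e^{u_i}$, write
$$y'=o_i+\tilde\rho(z')z',\qquad x=o_i+s''z''.$$
Both $z'$ and $z''$ lie in $Z_i$, because $y',x\in\mathbb H$. We have $|z'-z''|\le Cr_*$. Also $|z'-z|\le C\eta$, so $|\xi-z'|\ge\beta/2$.

Since $x\notin U_i$, we have $s''\ge\tilde\rho(z'')$. The point $o_i+\tilde\rho(z'')z''$ has $d=t$, so
$$s''-\tilde\rho(z'')\ge t.$$
On the other hand, by (2.1) and $d(y)<t$,
$$s''=\gamma(x-o_i)\le\gamma\big(\tilde\rho(z')z'+d(y)\xi\big)+C\beta^3r_*\le\tilde\rho(z')+t-c\beta^2r_*+C\beta^3r_*.$$

Now fix $\beta$ small, and then $\eta$. The last two displays give
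$$u_i(z')-u_i(z'')\ge cr_*,\qquad|z'-z''|\le Cr_*.$$
By the Lipschitz bound, half of this difference persists on neighbourhoods of $z'$ and $z''$ of area $cr_*^n$. Poincaré's inequality therefore gives
$$\int_{Z_i\cap B_{Cr_*}(z')}|\nabla u_i|^2\ge cr_*^n.$$
The oscillation of $u_i$ on this ball is at most $Cr_*$, so (4.2) bounds the same integral by $C\varepsilon r_*$. Hence $r_*^{n-1}\le C\varepsilon$.

**Step 4: consequences.** Fix from now on a regular level $t=r>r_*$ with
$$\varepsilon\le r^{n-1}\le C\varepsilon.\tag{5.5}$$
Then $\varepsilon\le r\le C\omega$. Let $U,M,G$ be the disjoint unions of the sets $U_i,M_i,G_i$ at this level. By (5.3) and (2.7),
$$|\Sigma\setminus G|\le C\varepsilon.\tag{5.6}$$
By (5.4),
$$K_{1-C\omega}(o_i)\subset U_i\subset K_{1+C\omega}(o_i),\qquad\operatorname{dist}_{\mathcal H}(M_i,S_1(o_i))\le C\omega.\tag{5.7}$$
Every point of $M$ is within $2r$ of $\Sigma$, since $d=r$ there.

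We now prove (c). By (2.6) and (5.6) on one hand, and by (5.4) on the other,
$$\frac{|U|}{(1-r)^{n+1}}=\frac{P_\theta(\Omega)}{n+1}+O(\varepsilon),\qquad\frac{|U|}{(1-r)^{n+1}}=\sum_i|K_1(o_i)|+O(\varepsilon).$$
This proves the energy estimate, and with (S) it gives $|\Omega|\ge\sum_i|K_1(o_i)|-C\varepsilon$. So it remains to show $|\Omega\setminus\bigcup_iK_1(o_i)|\le C\varepsilon$.

The rays from $\Sigma\setminus G$ fill a volume $O(\varepsilon)$, and $|U_i\setminus K_1(o_i)|\le C\|u_i\|_1\le C\varepsilon$. The remaining points have the form $x_s$ with $x\in G_i$ and $s\le r$. If $x_r=o_i+(1-r)e^{u_i(z)}z$, then
$$\gamma(x_s-o_i)\le(1-r)e^{u_i(z)}+r-s\le1+2|u_i(z)|-s.$$
So $x_s\notin K_1(o_i)$ forces $s\le2|u_i(z)|$. By (2.5) and (2.7), such points fill a volume at most
$$C\int_{G_i}|u_i|(1+g)\le C\int_{G_i}|u_i|J_r+C\varepsilon\le C\|u_i\|_1+C\varepsilon\le C\varepsilon.$$
Thus (S) implies all the conclusions of Theorem 3.

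**Proof of Theorem 3.** Translate $\Omega$ horizontally. If $\operatorname{dist}(\Omega,\Pi)>1$, also translate it down to distance $1$. We may then assume $\Omega\subset B_C(0)$. Since $|T|=\int_\Sigma\nu\cdot E\le|\Sigma|$, the isoperimetric inequality gives $P_\theta=(n+1)|\Omega|\le CP_\theta^{(n+1)/n}$. So $c\le P_\theta\le C$, and (S) holds. ∎

## 6. There are no further sheets

We now assume the hypotheses of Theorem 1, with $n\ge2$. We first reduce to (S).

Write $\operatorname{div}_\nu X=\operatorname{div}X-\nu\cdot DX\,\nu$. For $X$ tangent to $\Pi$, the divergence theorem on $\Sigma$ and on $T$ gives
$$\int_\Sigma\operatorname{div}_\nu X-a\int_T\operatorname{div}_EX=\int_\Sigma H\,X\cdot\nu.\tag{6.1}$$

We also have the density estimate of [JZ, Proposition 4.7]:
$$|\Sigma\cap B_s(p)|\ge cs^n\qquad(p\in\Sigma,\ 0<s\le1).\tag{6.2}$$
We recall its proof. For $\varphi\ge0$, the Michael–Simon inequality [MS, B] states that
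$$\|\varphi\|_{L^{n/(n-1)}(\Sigma)}\le C\Big(\int_\Sigma(|\nabla\varphi|+|H|\varphi)+\int_\Gamma\varphi\Big).$$
The divergence theorem for the tangential part of $\varphi E$ gives $\sin\theta\int_\Gamma\varphi\le\int_\Sigma(|\nabla\varphi|+|H|\varphi)$. With radial cutoffs, $\alpha(s)=|\Sigma\cap B_s(p)|$ therefore satisfies
$$\alpha^{1-1/n}\le C\big(\alpha'+\alpha+\|h\|_{L^n}\alpha^{1-1/n}\big)\quad\text{for a.e. }s.$$
Absorbing the last term and integrating gives (6.2).

Each component of $\Omega$ satisfies the hypotheses of Theorem 1, and by (6.2) there are at most $C$ components. So it suffices to prove (a)–(c) for connected $\Omega$.

The isoperimetric inequality gives $|\Omega|\le C$, so every point of $\Omega$ is within $C$ of $\Sigma$. By (6.2), $\Sigma$ is covered by $C$ unit balls. Since $\Omega$ is connected, $\operatorname{diam}\Omega\le C$, and after translating as above, $\Omega\subset B_C(0)$. Taking $X(y)=y$ in (6.1) gives
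$$nP_\theta(\Omega)-n(n+1)|\Omega|=\int_\Sigma h\,x\cdot\nu=O(\varepsilon).$$
Thus (S) holds, and we may use $r,U,M,G$ from §5.

**Proposition 6.1.** *Every point of $\Sigma$ is within $Cr$ of $M$, and $d\le Cr$ on $\Omega\setminus U$.*

*Proof.* Put
$$\Omega'=\Omega\setminus U,\qquad T'=T\setminus U,\qquad b=1-\mathbf 1_GJ_r,\qquad m=b_+\,\mathcal H^n|_\Sigma.$$
The measure $m$ records the area of $\Sigma$ not accounted for by $M$. It equals $\mathcal H^n$ on $\Sigma\setminus G$. By (2.5), (2.7) and (5.6),
$$\int_\Sigma b_-\le Cr\varepsilon,\qquad\int_\Sigma|1-\mathbf 1_Gj_r|\le C\varepsilon,\qquad|\Omega'|\le Cr.\tag{6.3}$$
Since the $M_i$ are uniformly Lipschitz radial graphs,
$$\int_{G\cap B_s(p)}J_r\le|M\cap B_{3s}(p)|\le Cs^n\qquad(s\ge r).\tag{6.4}$$
Our aim is to prove $m(B_s(p))\le Crs^{n-1}$.

**Step 1: subtracting the first variations.** Fix a smooth nonincreasing $\psi$ with $\psi=1$ on $[0,1]$ and $\psi=0$ on $[2,\infty)$. Let $\Psi(t)=\int_0^1\psi(tu)u^{n-1}du$. Then $\Psi'\le0$ and $n\Psi+t\Psi'=\psi$. For $t\ge2$, $\Psi(t)$ is a constant multiple of $t^{-n}$.

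For $p\in\mathbb H$ and $r\le s\le1$, put
$$\psi_p(y)=s^{-n}\psi(|y-p|/s),\qquad X_p(y)=s^{-n}\Psi(|y-p|/s)(y-p).$$
For every unit vector $\nu$ we have $\operatorname{div}_\nu X_p\ge\psi_p$, with equality if $\nu\perp y-p$.

Let $\bar p$ be the reflection of $p$ in $\Pi$, and let $X=\frac12(X_p+X_{\bar p})$. This field is tangent to $\Pi$. With $\zeta(y)=s+|y-p|$, it satisfies $|D^kX|\le C\zeta^{1-n-k}$ on $\mathbb H$ for $k=0,1,2$. Along a segment $[x,x_r]$, the function $\zeta$ changes by a factor at most $3$. By a dyadic sum using (6.4), and by (5.5),
$$r\int_G\big(\zeta^{1-n}+\zeta^{-n}+\zeta^{-n-1}\big)J_r\le\frac{Cr}s,\qquad\varepsilon s^{1-n}\le\frac rs.\tag{6.5}$$

The field $Y=(\operatorname{div}X)E-\partial_{n+1}X$ is divergence free, and
$$Y\cdot E=\operatorname{div}_EX,\qquad F(\nu)\operatorname{div}X-\nu\cdot DX\,\xi=\operatorname{div}_\nu X-a\,Y\cdot\nu.$$
So Lemma 3.1 and the divergence theorem on $U$ give
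$$\int_G\operatorname{div}_\nu X(x_r)J_r-a\int_{U\cap\Pi}\operatorname{div}_EX=\frac n{1-r}\int_GX(x_r)\cdot\nu\,J_r+O(\varepsilon s^{1-n}).$$
By (6.5), we may replace $x_r$ by $x$ on both sides, and $J_r/(1-r)$ by $j_r$ on the right, at a cost $O(r/s)$. Subtracting the result from (6.1) gives
$$\int_\Sigma b\operatorname{div}_\nu X-a\int_{T'}\operatorname{div}_EX=\int_\Sigma\big(h+n(1-\mathbf 1_Gj_r)\big)X\cdot\nu+O(r/s).$$
By (6.3) and (6.5), the right side is $O(r/s)$, and so is $\int b_-|DX|$. Hence
$$\int\operatorname{div}_\nu X\,dm\le a\int_{T'}\operatorname{div}_EX+\frac{Cr}s.\tag{6.6}$$

**Step 2: two facts about $\Omega'$.** First, if $y\in\Omega'$ and $d(y)>r$, then
$$\mathbb H\cap\big(y+(d(y)-r)W\big)\subset\Omega'.\tag{6.7}$$
Indeed, this set is connected, contains $y\notin U$, and lies in $\{d>r\}$ by (2.2).

Second, let $p\in\mathbb H$ and $r\le s\le1$, and suppose $d\le t\le s$ on $\Omega'\cap B_s(p)$. Then
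$$|\Omega'\cap B_s(p)|\le C(t+r)\,m(B_{3s}(p))+Crs^n.\tag{6.8}$$
To see this, write each point of $\Omega'\cap B_s(p)$ as $x_u$ with $x\in B_{3s}(p)$ and $u\le t$. If $x\in G$, then $u\le r$. By (2.4) and (2.5), the volume is at most
$$C\big(t\,|(\Sigma\setminus G)\cap B_{3s}(p)|+r\,|G\cap B_{3s}(p)|+s^2\varepsilon\big).$$
Now use $|G\cap B_{3s}(p)|\le m(B_{3s}(p))+Cs^n$, which follows from (6.4), and $s^2\varepsilon\le rs^n$.

**Step 3: balls centred on $\Pi$.** Let $p\in\Pi$ and $r\le s\le1$. Then $X=X_p$, and $\operatorname{div}_EX=\psi_p$ on $\Pi$. So (6.6) gives
$$\int\psi_p\,dm\le|a|\int_{T'}\psi_p+Cr/s.$$
Apply the divergence theorem to $\psi_pE$ on $\Omega$ and on $U$, and subtract as in Step 1. This gives
$$\int_{T'}\psi_p=\int_\Sigma b\,\psi_p\,\nu\cdot E-\int_{\Omega'}\partial_{n+1}\psi_p+O(r/s)\le\int\psi_p\,dm+Cv(2s)+Cr/s,$$
where $v(s)=s^{-n-1}|\Omega'\cap B_s(p)|$. Since $|a|<1$, the two inequalities imply
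$$m(B_s(p))+|T'\cap B_s(p)|\le Cs^n\big(v(2s)+r/s\big).\tag{6.9}$$

Suppose $2r\le s\le\frac13$ and $v(6s)\le c_1$, where $c_1$ is a small constant. By (6.7),
$$d\le r+Cv(6s)^{1/(n+1)}s\le s\qquad\text{on }\Omega'\cap B_s(p).$$
Combining (6.8) with (6.9) at radius $3s$, and taking $c_1$ small, we get
$$v(s)\le C\Big(v(6s)^{\frac1{n+1}}+\frac rs\Big)\Big(v(6s)+\frac rs\Big)+\frac{Cr}s\le v(6s)+C_1\frac rs.$$

By (6.3), $v(s)\le C_2r/s$ for $s\ge\frac13$, and we may take $C_2\ge2C_1$. The last display, applied inductively from $6s$ to $s$, extends this bound to all $s\ge r\max\{2,C_2/c_1\}$. Then (6.9) gives
$$|T'\cap B_s(p)|\le Crs^{n-1}\qquad(p\in\Pi,\ s>0).\tag{6.10}$$
For $s\le Cr$ this bound is trivial, and for $s\ge1$ it follows by covering $T$ with boundedly many unit balls.

**Step 4: arbitrary balls.** Let $p\in\mathbb H$ and $r\le s\le1$. Let $p'$ be the projection of $p$ to $\Pi$, and let $\varrho=s+p_{n+1}$.

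Consider $y\in\Pi$. If $|y-p|\ge2s$, then $\operatorname{div}_EX$ is a constant multiple of $p_{n+1}^2|y-p|^{-n-2}$. Otherwise it is at most $Cs^{-n}$. In both cases
$$0\le\operatorname{div}_EX(y)\le C\varrho^2(\varrho+|y-p'|)^{-n-2}.$$
By (6.10) and a dyadic sum, $\int_{T'}\operatorname{div}_EX\le Cr/\varrho\le Cr/s$. Since $\operatorname{div}_\nu X\ge\frac12\psi_p$, (6.6) yields
$$m(B_s(p))\le Crs^{n-1}\qquad(p\in\mathbb H,\ s\ge r),\tag{6.11}$$
where $s\ge1$ is again handled by covering.

Let $p\in\Sigma$ and $s=\min\{1,\operatorname{dist}(p,G)\}$. If $s\ge r$, then (6.2) and (6.11) give $cs^n\le m(B_s(p))\le Crs^{n-1}$. So in all cases $s\le Cr<1$. Since $G$ lies within $2r$ of $M$, the first assertion follows.

Finally, let $t=\sup_{\Omega'}d$. By (5.3), $t\le\frac12$. If $t>4r$, choose $y\in\Omega'$ with $d(y)>t/2$. Then (6.7), (6.8) and (6.11) give
$$ct^{n+1}\le|\Omega'\cap B_t(y)|\le Crt^n .$$
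So $t\le Cr$. ∎

## 7. Proofs of Theorem 1 and Corollary 2

**Theorem 1 for $n\ge2$.** Proposition 6.1 gives $\operatorname{dist}_{\mathcal H}(\Sigma,M)\le Cr$. It also shows that every point of $\Omega$ is within $Cr$ of $U$. Since $r\le C\omega$, (a) and (b) follow from (5.7). Part (c) was proved in §5.

**Theorem 1 for $n=1$.** Parametrize a component of $\Sigma$ by arclength $s\in[0,\ell]$, with $\Omega$ on the left. Its tangent angle satisfies $\alpha(s)=\alpha(0)+s+O(\varepsilon)$.

The component encloses a bounded region of $\mathbb H$. If $\Omega$ lies on the inner side, the total turning is $2\pi$ for a closed curve and $2\theta$ for an arc. If $\Omega$ lies on the outer side, it is $-2\pi$ or $-2(\pi-\theta)$. The turning equals $\ell+O(\varepsilon)$, so $\Omega$ always lies on the inner side. Consequently the enclosed regions are not nested, and $\Omega$ is their disjoint union.

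Also $\ell=2\pi+O(\varepsilon)$ or $\ell=2\theta+O(\varepsilon)$, so there are at most $C$ components. Integrating the tangent, each component is $C\varepsilon$-close in $C^1$ to a unit circle or a unit cap. This gives (a)–(c).

**Making the unit bubbles admissible.** Join $o_i$ and $o_j$ if $|o_i-o_j|\le10$, and consider the connected groups. Dilate each group by the factor $(1-C\omega)^{-1}$, with $C$ as in (b). If the group has a centre of height at most $10$, dilate about the projection of that centre to $\Pi$. Otherwise dilate about any of its centres.

Each centre moves by $O(\omega)$. The admissible bubbles in (b) become admissible unit bubbles, and different groups remain disjoint. Parts (a) and (b) persist with a larger constant. ∎

**Proof of Corollary 2.** Constants now depend on $n,\theta,C_0$. The isoperimetric inequality gives $|\Omega|\le C$, hence $\tau\le C$.

We first bound $\lambda$ using (2.4). Where $H\ge\lambda/2$, we have $\int J_t\,dt\le2/\lambda$. The rest of $\Sigma$ has area at most $(2\delta/\lambda)^n$, and there $J_t\le C(1+|H-\lambda|^n)$. Thus
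$$C_0^{-1}\le|\Omega|\le C\big(\lambda^{-1}+(\delta/\lambda)^n+\delta^n\big),$$
and $\lambda\le C$ if $\delta$ is small.

So $\Omega/R$ has bounded area. The $L^n$ deficit is scale invariant, so by Hölder's inequality Theorem 1 applies to $\Omega/R$ with $C\varepsilon$ in place of $\varepsilon$. Part (b) gives $cR^{n+1}\le|\Omega|\le C$. Hence $R\le C$, and scaling back finishes the proof. ∎

## 8. Proof of Theorem 4

We attach a sphere to the plane by a Delaunay neck. Such necks are the standard source of bubbling; see [K].

**Construction.** Let $S^0$ be a unit sphere centred on the vertical axis, and let $s$ denote the distance to that axis. A radial graph $x_{n+1}=\varphi(s)$, with the domain above it, has
$$H=s^{1-n}(s^{n-1}k)',\qquad k=\frac{\varphi'}{\sqrt{1+\varphi'^2}}.$$
The lower hemisphere $\varphi_0$ of $S^0$ corresponds to $k=s$.

Fix a smooth $\chi$ with $0\le\chi\le1$, $\chi=1$ on $[0,\frac14]$ and $\chi=0$ on $[\frac12,1]$. Replace the lower hemisphere by the graph determined by
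$$k(s)=s+\varepsilon\chi(s)s^{1-n},\qquad\varphi=\varphi_0\ \text{ on }[\tfrac12,1].$$
Then $H=n+\varepsilon\chi's^{1-n}=n+O(\varepsilon)$.

The graph is defined down to the smallest root $\rho$ of $k=1$, and $\rho=(1+o(1))\varepsilon^{1/(n-1)}$. For $s\le\frac14$ it is part of a Delaunay unduloid with neck radius $\rho$. It continues smoothly through the neck by reflection in the horizontal plane there. On the upper and lower branches, $\nu\cdot E$ equals $-\sqrt{1-k^2}$ and $\sqrt{1-k^2}$ respectively.

Let $s_\theta\in[\rho,C\rho]$ be the smallest root of $k=\sin\theta$. Cut the surface at $s=s_\theta$, on the branch where $\nu\cdot E=\cos\theta$. Keep the part above the cut, and take the cutting plane as $\Pi$. The result is a smooth embedded capillary disc $\Sigma$.

The part of $\Sigma$ near the neck with $s\le C\rho$ has height $O(\rho)$. On $[2\rho,\frac12]$ we have $0\le\varphi'-\varphi_0'\le C\varepsilon s^{1-n}$. So as $\varepsilon\to0$, $\Sigma$ converges in Hausdorff distance to a unit sphere tangent to $\Pi$. Its area is bounded above, and its enclosed volume is bounded below.

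**A point $q\in S^0$ with $\operatorname{dist}(q,\Sigma)\ge c\omega$.** If $n\ge3$, take the south pole. Near it, $\Sigma$ stays at distance at least $\rho$ from the axis.

If $n=2$, take $q$ on the lower hemisphere with $s=\sqrt\varepsilon$. The function $k\mapsto k/\sqrt{1-k^2}$ has derivative at least $1$. So for $s\in[\frac12\sqrt\varepsilon,2\sqrt\varepsilon]$,
$$\varphi_0(s)-\varphi(s)\ge\int_{2\sqrt\varepsilon}^{1/4}\frac\varepsilon u\,du\ge c\,\varepsilon\log(1/\varepsilon).$$
On this interval $\varphi_0$ varies only by $O(\varepsilon)$. Points with $s$ outside it are at distance at least $\frac12\sqrt\varepsilon$ from $q$. Hence $\operatorname{dist}(q,\Sigma)\ge c\omega$.

**Conclusion.** Suppose that $S_1(o)$ lies within a small distance $\eta$ of $\Sigma$. It cannot be a cap, since a cap meets $\Pi$ in a sphere of radius $\sin\theta$. So $S_1(o)=S^0+v$ with $v$ small. Since $\Sigma$ coincides with $S^0$ near the closed upper hemisphere, $|v|\le C\eta$. As $q+v\in S_1(o)$,
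$$c\omega\le\operatorname{dist}(q,\Sigma)\le|v|+\eta\le C\eta.$$

For a closed example, take $\theta=\pi/2$ and reflect $\Sigma$ in the cutting plane. The same argument applies to each of the two spheres. ∎

By (6.1), these examples satisfy the normalization of Theorem 3 after a dilation by $1+O(\varepsilon)$. Since $\varepsilon=o(\omega)$ for $n\ge2$, the distance estimate in Theorem 3 is optimal too.
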